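\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}

\title{Strictly wild representation type}
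\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth ACM threefold other than $\PP^3$ and the quadric is strictly CM-wild: the finite-dimensional modules over any finitely generated algebra form a full subcategory of its ACM bundles. No Ulrich bundle on the threefold is required.

More generally, we decide strict wildness for all integral ACM surfaces and threefolds, for the fourfolds whose ideal is generated by quadrics, and in any dimension when the coordinate ring is Koszul. In this range, the CM-wild varieties that are not strictly wild are certain cones of minimal degree, whose simple ACM sheaves we classify.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be an integral non-degenerate variety of dimension $n$ over an algebraically closed field $\kk$, with homogeneous coordinate ring $R$. One calls $X$ arithmetically Cohen--Macaulay (ACM) when $R$ is Cohen--Macaulay. The ACM sheaves on $X$ are then the sheaves attached to graded maximal Cohen--Macaulay (MCM) modules over $R$.

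The size of this category is known. It has finitely many indecomposable objects up to twist only for the varieties in the list of Eisenbud and Herzog \cite{EH}. It is tame for smooth or nodal curves of genus one \cite{DG} and for smooth quartic surface scrolls \cite{FM}. Faenzi and Pons-Llopis \cite{FP} proved that, apart from these cases and quadrics of corank one, $X$ is \emph{CM-wild}. This means that the modules over any finitely generated algebra can be sent to ACM sheaves by an exact functor which preserves indecomposability and reflects isomorphism classes.

Such a functor may create many new morphisms, and its image need not contain any simple sheaf, that is, any sheaf whose endomorphisms are scalars. One says that $X$ is \emph{strictly CM-wild} if the functor can be chosen fully faithful. In that case every finite-dimensional algebra is the endomorphism algebra of an ACM sheaf, and there are arbitrarily large families of simple ACM sheaves. We ask here which CM-wild varieties are strictly CM-wild.

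For curves this is the subject of \cite{DG}. In higher dimension, large families of simple ACM sheaves have usually been produced from Ulrich sheaves on $X$. This is so for cubic surfaces and threefolds \cite{CH}, Segre varieties \cite{CMP}, scrolls \cite{MR} and surfaces of degree $N$ in $\PP^N$ \cite{FP,FMS}. The existence of Ulrich sheaves cannot be taken for granted, however: Anghel \cite{An} has found smooth projective varieties without any. The general construction of \cite{FP} avoids this difficulty, but it controls morphisms only modulo those that factor through a free module.

Our first result answers the question for all surfaces and threefolds, and in higher dimension under a condition on the equations. Say that $R$ is \emph{Koszul up to step $q$} if $\Tor_i^R(\kk,\kk)$ is concentrated in degree $i$ for all $i\le q$. This always holds for $q\le 1$. For $q=2$ it says that the ideal of $X$ is generated by quadrics. We assume $\operatorname{char}\kk\ne2$, which matters only for quadrics.

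\begin{maintheorem}\label{A}
Let $X\subset\PP^N$ be an integral non-degenerate ACM variety of dimension $n\ge2$. If $n\ge4$, assume that $R$ is Koszul up to step $n-2$. Then $X$ is strictly CM-wild if and only if it is none of the following:
\begin{enumerate}[label=\roman*)]
\item\label{lin} a linear space;
\item\label{quad} a quadric of odd rank, or of corank at most $2$;
\item\label{scr} a smooth rational normal surface scroll of degree $3$ or $4$;
\item\label{cones} the Veronese surface in $\PP^5$, a cone over it, or a cone over a rational normal curve of degree at least $3$.
\end{enumerate}
\end{maintheorem}

We do not know whether the hypothesis for $n\ge4$ can be dropped.

The quadrics of corank at least $2$ in \ref{quad} and the cones in \ref{cones} are CM-wild by \cite{FP}, so the two notions of wildness differ. Our second result describes what happens in case \ref{cones}. There $R=R_0[y_1,\dots,y_m]$, where $R_0$ is the coordinate ring of the base of the cone. For an $R_0$-module $T$ we put $T[y]=T\otimes_{R_0}R$.

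\begin{maintheorem}\label{B}
Let $X$ be as in \ref{cones}. Every graded MCM module over $R$ is an iterated extension of modules $T[y]$, with $T$ an indecomposable graded MCM module over $R_0$. The simple ACM sheaves on $X$ are exactly those given by the modules $T[y]$. In particular there are finitely many of them up to twist.
\end{maintheorem}

For smooth varieties we obtain the following consequences.

\begin{maincorollary}\label{C}
A smooth ACM variety satisfying the hypotheses of Theorem \ref{A} is strictly CM-wild as soon as it is CM-wild. In particular, apart from linear spaces and quadrics, all smooth ACM threefolds are strictly CM-wild. So are all rational homogeneous varieties $G/P$ of dimension at least $3$, with $P$ reduced, embedded by a complete linear system, with the same exceptions.
\end{maincorollary}

\begin{maincorollary}\label{D}
Let $X\subset\PP^N$ be a smooth non-degenerate ACM threefold of degree $d$ and sectional genus $g\ge2$. For each $r\ge1$, there are simple ACM bundles of rank $(N-2)dr$ on $X$, indexed by a variety of dimension $r^2(g-1)+1$, with no non-zero morphism between any two of them.
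\end{maincorollary}

We use the syzygy functor of \cite[Theorem B]{FP}, where it is applied to Ulrich sheaves on a linear section and takes values in the stable category. That a first syzygy can preserve all morphisms was observed for surfaces of degree $N$ in \cite[\S4.1]{FMS}. Our main point is that the higher syzygy functor is fully faithful before passing to the stable category, provided the resolution is linear up to the previous step. Since Ulrich modules have linear presentations, this is automatic in codimension two. We also allow the Ulrich sheaves to live on any curve not contained in a fixed divisor, so that all varieties of non-minimal degree are treated at once.

Here is the plan of the paper. In \S\ref{basic} we collect the facts we need on Ulrich modules and on strict wildness. The full embedding is constructed in \S\ref{embedding} and applied to varieties of non-minimal degree in \S\ref{nonminimal}. Scrolls and quadrics are treated in \S\ref{minimal}. In \S\ref{section:cones} we prove Theorem \ref{B}, which completes the proof of Theorem \ref{A}, and we deduce the two corollaries.

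\section{Basic facts}\label{basic}

\subsection{Notation and conventions}

Throughout, $X\subset\PP^N$ is integral, non-degenerate and ACM, of dimension $n\ge2$ and degree $d$. Thus $R$ is a Cohen--Macaulay domain of dimension $n+1$. We write $\omega$ for its canonical module. One has $d\ge N-n+1$, and $X$ has \emph{minimal degree} when equality holds.

Modules over $R$ are graded and finitely generated. Morphisms have degree $0$ unless we say otherwise, and $\Ext^i_R(M,M')_t$ is the component of degree $t$. For a sheaf $\cF$ we set $\HH^i_*(\cF)=\bigoplus_t\HH^i(\cF(t))$. The functor $\HH^0_*$ identifies ACM sheaves with MCM modules, and we mostly work with the latter.

\subsection{Ulrich modules}

Let $M$ be a Cohen--Macaulay $R$-module of dimension $s+1\ge2$. Its codimension is $c=n-s$. A linear system of parameters $\ell_0,\dots,\ell_s$ for $M$ makes $M$ a free module over $P=\kk[\ell_0,\dots,\ell_s]$. Local duality gives
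\begin{equation}\label{duality}
\Ext^c_R(M,\omega)\simeq\Hom_P(M,P(-s-1)).
\end{equation}
Moreover $\Ext^i_R(M,R)=0$ for $i<c$, because $R$ is Cohen--Macaulay.

\begin{definition}
The module $M$ is \emph{Ulrich} if it has a $P$-basis in degree $0$.
\end{definition}

Equivalently, $M=\HH^0_*(\cF)$ for a sheaf $\cF$ of dimension $s$ such that $\cF(-1),\dots,\cF(-s)$ have no cohomology, see \cite[Proposition 2.1]{ESW}. An extension of Ulrich modules of the same dimension is Ulrich.

\begin{lemma}\label{linear}
If $R$ is Koszul up to step $q$ and $M$ is Ulrich, then $\Tor_i^R(M,\kk)$ is concentrated in degree $i$ for all $i\le q$.
\end{lemma}

\begin{proof}
The form $\ell_0$ is regular on $M$ and acts as zero on $\Tor^R_i(M,\kk)$. Hence $\Tor^R_i(M,\kk)$ embeds in $\Tor^R_i(M/\ell_0M,\kk)$. Repeating this with $\ell_1,\dots,\ell_s$, we reach $M/(\ell_0,\dots,\ell_s)M$, which is a direct sum of copies of $\kk$.
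\end{proof}

\subsection{Simple modules and strict wildness}

As for sheaves, we call a module $E$ \emph{simple} if $\Hom_R(E,E)_0=\kk$. Two modules are \emph{orthogonal} if there is no non-zero morphism between them in either direction.

\begin{definition}
The variety $X$ is \emph{strictly CM-wild} if, for every finitely generated $\kk$-algebra $\Lambda$, there is a $\kk$-linear, exact and fully faithful functor from finite-dimensional $\Lambda$-modules to MCM modules over $R$.
\end{definition}

The following criterion is classical, cf.\ \cite{Ri} and \cite[Theorem A]{FP}.

\begin{lemma}\label{criterion}
The variety $X$ is strictly CM-wild if and only if there are orthogonal simple MCM modules $A$ and $B$ with $\dim\Ext^1_R(B,A)_0\ge3$.
\end{lemma}

\begin{proof}
Let $K_3$ be the quiver with two vertices and three parallel arrows. An exact fully faithful functor reflects split sequences, so it is injective on $\Ext^1$. If $X$ is strictly CM-wild, the images of the two one-dimensional representations of $K_3$ therefore give $A$ and $B$.

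Conversely, choose independent classes $\xi_1,\xi_2,\xi_3\in\Ext^1_R(B,A)_0$. They define an extension $0\to A^{\oplus3}\to G\to B\to0$. Let $V$ be a representation $\alpha_1,\alpha_2,\alpha_3:V_1\to V_0$ of $K_3$. We tensor this extension with $V_1$ and push it out along $(\alpha_1,\alpha_2,\alpha_3)$. This gives
\[
0\to V_0\otimes A\to\Phi(V)\to V_1\otimes B\to0,
\]
with class $\sum\alpha_i\otimes\xi_i$, and $\Phi$ is an exact functor to MCM modules.

As $A$ and $B$ are simple and orthogonal, a morphism $\Phi(V)\to\Phi(V')$ induces linear maps $f_j:V_j\to V'_j$ and is determined by them. A pair $(f_0,f_1)$ occurs exactly when it is compatible with the extension classes, that is, when $f_0\alpha_i=\alpha_i'f_1$ for all $i$. So $\Phi$ is fully faithful. Finally, the finite-dimensional modules over any finitely generated algebra embed exactly and fully into the representations of $K_3$, see \cite[\S XIX.1]{SS}.
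\end{proof}

\begin{remark}\label{obstruction}
The functor $\Phi$ gives two necessary conditions for strict wildness.
\begin{enumerate}[label=\alph*)]
\item\label{plane} There is a family of pairwise non-isomorphic simple ACM sheaves parametrized by $\PP^2$. It consists of the extensions of $B$ by $A$ with non-zero class in the span of the $\xi_i$.
\item\label{ranks} For infinitely many ranks, there are infinitely many non-isomorphic simple MCM modules of that rank sharing one Hilbert series. To see this, apply $\Phi$ to the representations $(1,\alpha_2,\alpha_3)$ of dimension $(j,j)$, where $\alpha_2$ and $\alpha_3$ generate the algebra of $j\times j$ matrices.
\end{enumerate}
\end{remark}

\section{Full embeddings by syzygies}\label{embedding}

For a module $L$ generated in a single degree $j$, define $\Omega L$ by the exact sequence
\begin{equation}\label{omega}
0\to\Omega L\to L_j\otimes R(-j)\to L\to0.
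\end{equation}
This is a $\kk$-linear functor on modules generated in degree $j$. It takes short exact sequences of such modules to short exact sequences, by the snake lemma.

\begin{lemma}\label{step}
Let $L$ and $L'$ be generated in degree $j$, and assume
\[
\Hom_R(L,R)_{-j}=\Ext^1_R(L,R)_{-j}=0.
\]
Then $\Omega$ maps $\Hom_R(L,L')_0$ bijectively onto $\Hom_R(\Omega L,\Omega L')_0$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the middle terms of \eqref{omega} for $L$ and $L'$. The morphisms $L\to L'$ correspond bijectively to the morphisms $F\to F'$ that carry $\Omega L$ into $\Omega L'$. Since $F'$ is a sum of copies of $R(-j)$, the hypothesis says that restriction
\[
\Hom_R(F,F')_0\to\Hom_R(\Omega L,F')_0
\]
is bijective. Hence every morphism $\Omega L\to\Omega L'$ extends to exactly one morphism $F\to F'$.
\end{proof}

\begin{theorem}\label{full}
Let $1\le c\le n-1$, and assume that $R$ is Koszul up to step $c-1$. Let $\mathbf U_c$ be the category of Ulrich modules $M$ of codimension $c$ such that
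\begin{equation}\label{vanishing}
\Ext^c_R(M,R)_{1-c}=0.
\end{equation}
Then $\mathbf U_c$ is closed under extensions, and $\Omega^c$ is an exact fully faithful functor from $\mathbf U_c$ to MCM modules.
\end{theorem}

\begin{proof}
Closure under extensions is clear. Let $M$ be in $\mathbf U_c$. By Lemma \ref{linear}, the $j$-th syzygy of $M$ is generated in degree $j$ for $0\le j\le c-1$. So $\Omega$ can be applied $c$ times, and $\Omega^c$ is an exact functor. Since $M$ has depth $n+1-c$, the module $\Omega^cM$ is MCM. Note that $\Omega^cM$ itself need not be generated in one degree.

It remains to check the hypothesis of Lemma \ref{step} for $L=\Omega^jM$, with $0\le j\le c-1$. First,
\[
\Ext^1_R(\Omega^jM,R)_{-j}=\Ext^{j+1}_R(M,R)_{-j}.
\]
This vanishes for $j<c-1$ because $M$ has codimension $c$, and for $j=c-1$ by \eqref{vanishing}.

Next, $\Hom_R(M,R)=0$ because $c\ge1$. For $1\le j\le c-1$, the module $\Omega^jM$ lies in a free module $F$ generated in degree $j-1$. Since $\Ext^j_R(M,R)=0$, the map $\Hom_R(F,R)\to\Hom_R(\Omega^jM,R)$ is onto. Its source vanishes in degree $-j$, because $R_{-1}=0$. Hence so does its target.
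\end{proof}

\section{Varieties of non-minimal degree}\label{nonminimal}

In this section $d\ge N-n+2$. We apply Theorem \ref{full} with $c=n-1$, that is, to sheaves on curves.

\subsection{The vanishing condition}

As in \cite[\S3]{FP}, the assumption on the degree is used through a section of a twist of $\omega$.

\begin{proposition}\label{divisor}
There is a proper closed subset $D\subset X$ with the following property. If $C\subset X$ is an integral curve not contained in $D$, then every Ulrich module with support $C$ lies in $\mathbf U_{n-1}$.
\end{proposition}

\begin{proof}
Over a linear Noether normalization, $R$ is free of rank $d$, and it has $N-n+1$ basis elements of degree at most $1$. So it has a basis element of degree at least $2$. By \eqref{duality}, $\omega$ has a non-zero element of degree at most $n-1$, hence one of degree $n-1$. As $\omega$ is torsion-free of rank one, we get an exact sequence
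\[
0\to R\to\omega(n-1)\to Q\to0
\]
in which $Q$ is a torsion module. By the depth lemma, $Q$ is zero or Cohen--Macaulay of dimension $n$. Let $D\subset X$ be its support.

Let $M$ be Ulrich with support $C\not\subset D$, and let $J$ be its annihilator. Then $Q/JQ$ has dimension at most $1$. So, if $Q\neq0$, the ideal $J$ contains a $Q$-regular sequence of length $n-1$. In any case $\Ext^{n-2}_R(M,Q)=0$, and we obtain an inclusion
\[
\Ext^{n-1}_R(M,R)_{2-n}\subset\Ext^{n-1}_R(M,\omega)_1.
\]
By \eqref{duality} with $s=1$, the module $\Ext^{n-1}_R(M,\omega)$ is generated in degree $2$. So the right-hand side is zero.
\end{proof}

\subsection{Ulrich line bundles on a curve}

\begin{proposition}\label{main}
If $X$ is not of minimal degree and $R$ is Koszul up to step $n-2$, then $X$ is strictly CM-wild.
\end{proposition}

\begin{proof}
Let $S$ be a general linear section of $X$ of dimension $2$. Let $C$ be the intersection of $S$ with a general hypersurface of degree $e$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, $C$ is an integral curve, and it is not contained in $D$. Its arithmetic genus is
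\[
g=1-\chi(\cO_S)+\chi(\cO_S(-e)).
\]
This tends to infinity with $e$, so we may assume $g\ge4$.

There is a line bundle on $C$ without cohomology. Indeed, start from a line bundle $\cL$ of negative degree, so that $h^0(\cL)=0$. If $h^1(\cL)>0$, there is a non-zero map $\cL\to\omega_C$. Choose a smooth point $p$ where it does not vanish. Then $h^1(\cL(p))=h^1(\cL)-1$ and $h^0(\cL(p))=0$, and we repeat the process.

The line bundles without cohomology thus form a non-empty open subset of $\operatorname{Pic}^{g-1}(C)$, which has dimension $g$. Take two distinct ones, $\cL_1$ and $\cL_2$, and put $M_i=\HH^0_*(\cL_i(1))$. These are Ulrich modules, and they lie in $\mathbf U_{n-1}$ by Proposition \ref{divisor}. They are simple and orthogonal, because $C$ is integral and the $\cL_i$ are distinct line bundles of the same degree. By Riemann--Roch,
\[
\dim\Ext^1_C(\cL_2,\cL_1)=g-1\ge3.
\]

We have $\HH^0(\cL_2(t))=0$ for $t\le0$ and $\HH^1(\cL_1(t))=0$ for $t\ge0$. So every extension of $\cL_2$ by $\cL_1$ stays exact under $\HH^0_*$, and $\dim\Ext^1_R(M_2,M_1)_0\ge3$. By Theorem \ref{full}, the modules $A=\Omega^{n-1}M_1$ and $B=\Omega^{n-1}M_2$ are simple and orthogonal, and $\Ext^1_R(M_2,M_1)_0$ injects into $\Ext^1_R(B,A)_0$. We conclude by Lemma \ref{criterion}.
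\end{proof}

\begin{remark}
If $X$ is normal, the curve $C$ avoids the singular locus. The ACM sheaves we obtain are then vector bundles. Indeed, they are locally free away from $C$ by construction, and along $C$ because $X$ is smooth there.
\end{remark}

\section{Varieties of minimal degree}\label{minimal}

Now let $d=N-n+1$. By the theorem of del Pezzo and Bertini \cite{EHa}, $X$ is a linear space, a quadric, or a cone, possibly with empty vertex, over the Veronese surface or over a smooth rational normal scroll. On a linear space all MCM modules are free, so there is nothing to prove.

Write $R=R_0[y_1,\dots,y_m]$, where $R_0$ is the ring of the smooth base $X_0$ and $m\ge0$. For $R_0$-modules $M$ and $M'$, flat base change gives
\begin{equation}\label{basechange}
\Ext^i_R(M[y],M'[y])_0=\bigoplus_{t\ge0}\Ext^i_{R_0}(M,M')_{-t}\otimes\kk[y]_t.
\end{equation}

\subsection{Scrolls}

Let $X_0=S(a_1,\dots,a_r)$, with all $a_i\ge1$ and $d=\sum a_i\ge3$. The case $r=1$ is left to \S\ref{section:cones}. For $m=0$ the computation below is the one of \cite{MR}.

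\begin{proposition}\label{scrolls}
Let $r\ge2$. Then $X$ is strictly CM-wild except precisely when $r=2$, $m=0$ and $d\in\{3,4\}$.
\end{proposition}

\begin{proof}
Let $H$ be the hyperplane class of $X_0$ and $F$ the class of a fibre over $\PP^1$. The line bundles
\[
\cU_1=\cO_{X_0}(H-F),\qquad\cU_2=\cO_{X_0}((d-1)F)
\]
have no cohomology after twisting by $-H,\dots,-rH$. So the modules $M_i=\HH^0_*(\cU_i)$ are Ulrich. They are simple. They are also orthogonal, since $r\ge2$ implies that neither $dF-H$ nor $H-dF$ is effective. There are no maps of negative degree between Ulrich modules, so $M_1[y]$ and $M_2[y]$ are simple and orthogonal by \eqref{basechange}.

Projecting to $\PP^1$, we find
\[
h^1(\cO_{X_0}(H-dF))=\sum_i(d-a_i-1)=(r-1)d-r,\qquad h^1(\cO_{X_0}(-dF))=d-1.
\]
These are the dimensions of the spaces of extensions of $\cU_2$ by $\cU_1$ and by $\cU_1(-1)$. They give extensions of modules, because $\HH^1_*(\cU_1)=0$. By \eqref{basechange},
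\[
\dim\Ext^1_R(M_2[y],M_1[y])_0\ge(r-1)d-r+m(d-1).
\]
This is at least $3$ when $r\ge3$, when $m\ge1$, and when $d\ge5$. Lemma \ref{criterion} applies in all these cases.

The smooth cubic surface scroll is of finite CM type \cite{AR,EH}. On a smooth quartic surface scroll, families of pairwise non-isomorphic indecomposable ACM bundles have dimension at most one \cite{FM}. Neither is strictly CM-wild, by Remark \ref{obstruction}\,\ref{plane}.
\end{proof}

\subsection{Quadrics}

Let $X$ be defined by a quadratic form $q$ of rank $\rho\ge3$ and corank $m$.

\begin{proposition}\label{quadrics}
Up to twist, a simple MCM module over $R$ is either $R$ or an Ulrich module.
\begin{enumerate}[label=\roman*)]
\item If $\rho$ is odd, there is exactly one simple Ulrich MCM module.
\item If $\rho$ is even, the representations of the Kronecker quiver with $m$ arrows admit two exact full embeddings into Ulrich MCM modules. Every simple Ulrich MCM module lies in the image of one of them.
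\end{enumerate}
In particular, $X$ is strictly CM-wild if and only if $\rho$ is even and $m\ge3$.
\end{proposition}

\begin{proof}
Let $E$ be simple and MCM, twisted so that its lowest degree is $0$. There is then an injective morphism $R\to E$. Suppose that $E$ is not Ulrich. It has a $P$-basis element of positive degree, so $\Hom_R(E,\omega)_n\ne0$ by \eqref{duality}. As $\omega\simeq R(-n)$, this gives a non-zero morphism $E\to R$. The composite $E\to R\to E$ is non-zero, hence invertible, and so $E\simeq R$.

An Ulrich MCM module is the cokernel of a linear matrix factorization of $q$. In this way, Ulrich MCM modules form a category equivalent to that of finite-dimensional $\ZZ/2$-graded modules over the Clifford algebra $\Cl(q)$, see \cite{BEH}. This algebra is the graded tensor product of the Clifford algebra of a non-degenerate form of rank $\rho$ with the exterior algebra $\Lambda$ on $m$ generators.

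Let $\rho$ be odd. Graded modules over $\Cl(q)$ are the same as modules over its even part, which is a matrix algebra over $\Lambda$. As $\Lambda$ is local, a non-zero $\Lambda$-module has a non-zero endomorphism that factors through $\kk$. So $\kk$ is the only one whose endomorphisms are scalars.

Let $\rho$ be even. The first factor of $\Cl(q)$ is then a graded matrix algebra, so our category is that of graded $\Lambda$-modules $W=W_0\oplus W_1$. Those in which the generators of $\Lambda$ kill $W_1$ form a copy of the category of Kronecker representations. Those in which they kill $W_0$ form a second copy.

Suppose that the endomorphisms of $W$ are scalars. The elements of $\Lambda^2$ are even, central and nilpotent, so they act as zero. Let $W'$ be the radical of $W$, and choose a complement $V_i$ of $W'_i$ in $W_i$. Then $W$ is the direct sum of the submodules $V_0\oplus W_1'$ and $V_1\oplus W'_0$. One of them vanishes, so $W$ lies in one of the two copies.

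If $\rho$ is even and $m\ge3$, strict wildness follows from Lemma \ref{criterion}. If $m\le2$, a Kronecker representation with scalar endomorphisms is determined by its dimension vector, unless this vector is $(1,1)$. So the condition of Remark \ref{obstruction}\,\ref{ranks} fails. It also fails when $\rho$ is odd.
\end{proof}

\section{Cones over rational normal curves and over the Veronese surface}\label{section:cones}

It remains to consider $X_0=\PP^1$ embedded by $\cO_{\PP^1}(d)$, and $X_0=\PP^2$ embedded by $\cO_{\PP^2}(2)$. We view an MCM module $E$ over $R=R_0[y]$ as a deformation of the MCM module $\bar E=E/(y)E$ over $R_0$.

\subsection{Modules on the base}

We order the indecomposable MCM modules over $R_0$ by the slopes of the corresponding bundles.

\begin{lemma}\label{base}
This is a total order, with finitely many elements up to twist. Each of its elements is simple, and $\Hom_{R_0}(T,T')_0\ne0$ if and only if $T\le T'$. Moreover, there is an indecomposable Ulrich MCM module $U$ such that:
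\begin{enumerate}[label=\roman*)]
\item\label{syz} $\Omega U$ is a direct sum of copies of $U(-1)$;
\item\label{ext} for $T'\le T$ and $t\ge1$ we have $\Ext^1_{R_0}(T,T')_{-t}=0$, unless $T=T'$ is a twist of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\Ext^1$ between MCM modules embeds in $\Ext^1$ between the associated sheaves.

On $\PP^1$ the indecomposable bundles are the $\cO_{\PP^1}(a)$, and the first assertions are clear. Let $U$ correspond to $\cO_{\PP^1}(d-1)$. The kernel of its evaluation map is $\cO_{\PP^1}(-1)^{\oplus d-1}$, which proves \ref{syz}.

For \ref{ext}, we twist so that $T$ corresponds to $\cO_{\PP^1}(a)$ with $0\le a\le d-1$. Then $T'(-t)$ corresponds to $\cO_{\PP^1}(b)$ with $b\le a-d$. Outside the excluded case we have $b\le-2$. The class of an extension of $\cO_{\PP^1}(a)$ by $\cO_{\PP^1}(b)$ is a linear form $\xi$ on binary forms of degree $a-b-2$. If it comes from an extension of modules, the connecting map $\HH^0(\cO_{\PP^1}(a))\to\HH^1(\cO_{\PP^1}(b))$ is zero. So $\xi$ kills all products of a form of degree $a$ and a form of degree $-b-2$. Hence $\xi=0$.

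On $\PP^2$, a bundle $\cG$ is ACM when $\HH^1(\cG\otimes\cO_{\PP^2}(j))=0$ for all even $j$. Linear forms then act trivially on its first cohomology module. By Horrocks' theorem \cite{Ho}, $\cG$ is a sum of line bundles and of twists of the tangent bundle $\cT$. Write $\cT_j=\cT\otimes\cO_{\PP^2}(j)$. We have $\HH^1(\cT_j)\ne0$ exactly for $j=-3$. So the indecomposable ACM bundles are the $\cO_{\PP^2}(j)$ and the $\cT_{2j}$, of slopes $j$ and $2j+\frac32$. They are stable. The assertion on morphisms follows from this and from the existence of non-zero maps $\cO_{\PP^2}(1)\to\cT$ and $\cT\to\cO_{\PP^2}(2)$.

Let $U$ correspond to $\cT$. It is Ulrich, as $\cT_{-2}$ and $\cT_{-4}$ have no cohomology. The bundle attached to $\Omega U$ is ACM of rank $6$ and degree $-3$, and it has no sections. Its summands therefore have slope at most $-\frac12$, and the average slope is $-\frac12$. So they all equal $\cT_{-2}$, which proves \ref{syz}.

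Finally, the Euler sequence gives $\HH^1(\cT^\vee\otimes\cT_j)=0$ for $j\ge0$, and Serre duality gives the same for $j\le-3$. Hence, for $\cG$ and $\cG'$ in our list, $\Ext^1(\cG,\cG')$ can be non-zero in two cases only: either the slope of $\cG$ exceeds that of $\cG'$ by $\frac32$, or $(\cG,\cG')=(\cT_{2j},\cT_{2j-2})$. In \ref{ext} the slopes of $T$ and $T'(-t)$ differ by at least $2$, so the claim follows.
\end{proof}

\subsection{Filtrations on the cone}

Let $E$ be MCM over $R$, and let $(F_\bullet,\partial)$ be the minimal free resolution of $\bar E$ over $R_0$. The sequence $y$ is regular on $E$. So the minimal free resolution of $E$ has the form $(F_\bullet[y],\delta)$, with $\delta\equiv\partial$ modulo $(y)$.

\begin{lemma}\label{lift}
The following statements hold.
\begin{enumerate}[label=\roman*)]
\item\label{sub} Assume $\bar E=A\oplus B$, where $\Ext^1_{R_0}(A,B)$ vanishes in negative degrees. Then there is an exact sequence of MCM modules $0\to E'\to E\to E''\to0$ with $\bar E'\simeq A$ and $\bar E''\simeq B$.
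\item\label{trivial} If $\Ext^1_{R_0}(\bar E,\bar E)$ vanishes in negative degrees, then $E\simeq\bar E[y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{sub}, write $F_\bullet=F^A_\bullet\oplus F^B_\bullet$, and let $\delta'$ be the block of $\delta$ that goes from $F^A_\bullet[y]$ to $F^B_\bullet[y]$. Suppose that $\delta'$ vanishes modulo $(y)^t$, as it does for $t=1$. Write
\[
\delta'\equiv\sum_{|\alpha|=t}y^\alpha\chi_\alpha\pmod{(y)^{t+1}}.
\]
The equation $\delta^2=0$ gives $\partial\chi_\alpha+\chi_\alpha\partial=0$. So $\chi_\alpha$ defines a class in $\Ext^1_{R_0}(A,B)_{-t}$, which is zero. Hence $\chi_\alpha=\partial h_\alpha-h_\alpha\partial$ for some $h_\alpha:F_\bullet^A\to F_\bullet^B$ of internal degree $-t$. After conjugating $\delta$ by $1+\sum y^\alpha h_\alpha$, the block $\delta'$ vanishes modulo $(y)^{t+1}$.

On a given $F_i$, the maps $h_\alpha$ are zero for large $t$, for degree reasons. So these changes of basis can be composed for all $t$, and we may assume $\delta'=0$. Then $F^A_\bullet[y]$ is a subcomplex, with quotient $F^B_\bullet[y]$. These two complexes reduce modulo $(y)$ to resolutions of $A$ and $B$. They are therefore resolutions of modules $E'$ and $E''$ on which $y$ is regular, with reductions $A$ and $B$. This proves \ref{sub}.

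The same argument, applied to $\delta-\partial$ instead of $\delta'$, proves \ref{trivial}.
\end{proof}

The module $U$ is not covered by \ref{trivial}, and we treat it separately.

\begin{lemma}\label{ulrich}
If $\bar E$ is a direct sum of copies of $U$, then $E$ is an iterated extension of copies of $U[y]$.
\end{lemma}

\begin{proof}
Write $\bar E=U\otimes W$ and $(\Omega U)(1)=U\otimes V$, where $V$ and $W\ne0$ are vector spaces. By Lemma \ref{base}\,\ref{syz}, the resolution $F_\bullet$ is linear and
\[
(\Omega^i\bar E)(i)=U\otimes V^{\otimes i}\otimes W.
\]
So $\delta=\partial+\sum_jy_j\varphi_j$, where the $\varphi_j$ are matrices of constants. The equation $\delta^2=0$ says that
\[
\partial\varphi_j+\varphi_j\partial=0,\qquad\varphi_j^2=0,\qquad\varphi_j\varphi_l+\varphi_l\varphi_j=0.
\]

By the first relation, $\varphi_j$ induces a morphism $\psi_j:(\Omega\bar E)(1)\to\bar E$. As $U$ is simple, $\psi_j$ is given by a linear map $V\otimes W\to W$. We write $\psi_j(v)$ for the endomorphism of $W$ attached to $v\in V$.

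A morphism lifts in only one way to linear resolutions. So the component $F_{i+1}\to F_i$ of $\varphi_j$ induces $\pm\Omega^i\psi_j=\pm1_{V^{\otimes i}}\otimes\psi_j$. It follows that the composite $\varphi_{j_1}\cdots\varphi_{j_i}:F_i\to F_0$ corresponds, up to sign, to the map
\[
v_1\otimes\dots\otimes v_i\otimes w\longmapsto\psi_{j_1}(v_1)\cdots\psi_{j_i}(v_i)\,w.
\]
By the other two relations, any product of $m+1$ of the $\varphi_j$ is zero. Hence any product of $m+1$ operators $\psi_j(v)$ is zero, and the images of these operators do not span $W$.

Choose a non-zero linear form on $W$ that kills all these images. It defines a surjection $F_0[y]\to\bar E[y]\to U[y]$. This surjection vanishes on $\partial(F_1)$ and on each $\varphi_j(F_1)$, so it factors through $E$. The kernel of $E\to U[y]$ is MCM, and its reduction is a sum of $\dim W-1$ copies of $U$. We conclude by induction on $\dim W$.
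\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E\ne0$ be MCM. Write $\bar E=A\oplus B$, where $A$ collects all copies of the largest indecomposable summand $T$ of $\bar E$. By Lemma \ref{base}\,\ref{ext} and Lemma \ref{lift}\,\ref{sub}, $E$ has an MCM submodule $E'$ with reduction $A$, and the quotient is MCM with reduction $B$. The module $E'$ is an iterated extension of copies of $T[y]$. This follows from Lemma \ref{ulrich} if $T$ is a twist of $U$, and from Lemma \ref{lift}\,\ref{trivial} otherwise.

By induction on the rank we obtain a filtration
\[
0=E^0\subset E^1\subset\dots\subset E^s=E,\qquad E^i/E^{i-1}\simeq T_i[y],\qquad T_1\ge\dots\ge T_s.
\]
By Lemma \ref{base} there is a non-zero morphism $T_s\to T_1$. It yields a non-zero endomorphism
\[
E\twoheadrightarrow T_s[y]\to T_1[y]\hookrightarrow E.
\]
If $E$ is simple, this endomorphism is invertible, so $E\simeq T_1[y]$. Conversely, each $T[y]$ is simple by \eqref{basechange}, because $T$ is simple and has no endomorphisms of negative degree.
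\end{proof}

By Remark \ref{obstruction}\,\ref{ranks}, the varieties of this section are not strictly CM-wild. Together with Propositions \ref{main}, \ref{scrolls} and \ref{quadrics}, this proves Theorem \ref{A}.

\subsection{Proof of Corollaries \ref{C} and \ref{D}}

The smooth varieties listed in Theorem \ref{A} are all of finite or tame CM type, by \cite{EH,FM}. This gives the first assertion of Corollary \ref{C}. Those of dimension at least $3$ are linear spaces and quadrics. The hypothesis of Theorem \ref{A} is empty for threefolds. It holds for the varieties $G/P$ because their coordinate rings are Cohen--Macaulay and Koszul, see \cite[Chapter 3]{BK}.

Let now $X$ be as in Corollary \ref{D}. It is not of minimal degree, since $g>0$. A general linear curve section $C$ is smooth, of genus $g$ and degree $d$, and is not contained in $D$. The moduli space of semistable bundles of rank $r$ and degree $r(g-1)$ on $C$ is irreducible of dimension $r^2(g-1)+1$. It contains direct sums of line bundles without cohomology. So the stable bundles $\cF$ without cohomology form a dense open subset.

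For such $\cF$, the modules $M=\HH^0_*(\cF(1))$ are simple and pairwise orthogonal, and they lie in $\mathbf U_2$ by Proposition \ref{divisor}. By Theorem \ref{full}, the modules $\Omega^2M$ define simple, pairwise orthogonal ACM bundles. Finally, $\dim M_0=rd$ and $\dim M_1=2rd$. So $\Omega M$ has rank $rd$ and is minimally generated by $(N+1)rd-2rd$ elements. The rank of $\Omega^2M$ is therefore $(N-2)dr$, as claimed.

\end{document}
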